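# A short proof that the degree of a Pommaret basis is the Castelnuovo–Mumford regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Seiler proved that a homogeneous ideal $I$ has regularity $q$ if and only if, in some coordinates, it has a finite Pommaret basis of degree $q$ for the degree reverse lexicographic order. We give a short proof based on the module $I/x_1I$. It has the same Betti numbers as $I$. The basis elements of class 1 span a finite-dimensional submodule of it, and the quotient is the restriction of $I$ to $x_1=0$. Inspecting three terms of the Koszul complex then completes an induction on the number of variables.

## 1. The theorem

### Definitions

Let $P=k[x_1,\dots,x_n]$ with $k$ a field and $n\ge1$. We follow the conventions of [S1]. For monomials of equal degree, $x^a\prec x^b$ means that the first nonzero entry of $a-b$ is positive. We write $\operatorname{lm}f$ for the leading monomial of $f$ and $\operatorname{lm}I$ for the leading ideal of $I$.

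The *class* $\operatorname{cls}u$ of a monomial $u\neq1$ is the least $i$ with $x_i\mid u$. We put $\operatorname{cls}1=n$ and $\operatorname{cls}f=\operatorname{cls}(\operatorname{lm}f)$. A *multiplicative multiple* of $h$ is a product $th$, where $t$ is a monomial in $x_1,\dots,x_{\operatorname{cls}h}$.

A set $H$ of nonzero forms in a homogeneous ideal $I$ is a *Pommaret basis* if every monomial of $\operatorname{lm}I$ equals $\operatorname{lm}(th)$ for exactly one such pair $(t,h)$ with $h\in H$. By Gaussian elimination in each degree, this is equivalent to:

> The multiplicative multiples of the elements of $H$ have distinct leading monomials and form a $k$-basis of $I$.

We allow $H$ to be infinite, whereas [S1] includes finiteness in the definition. For finite $H$, put $\deg H=\max_{h\in H}\deg h$. Throughout, $\max\emptyset=-\infty$.

For a finitely generated graded module $N$, let $b_{i,j}(N)$ be the number of generators of degree $i+j$ in the $i$th term of its minimal free resolution. We call $i$ the *column* and $j$ the *row* of this entry of the Betti table. The *regularity* is
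$$\operatorname{reg}N=\max\{j : b_{i,j}(N)\ne0\text{ for some }i\}.$$

### Statement

**Theorem** (Seiler [S1, Theorem 9.2]). *Let $I\subseteq P$ be a homogeneous ideal.*

**(a)** *Over any field, every finite Pommaret basis $H$ of $I$ satisfies $\deg H=\operatorname{reg}I$.*

**(b)** *If $k$ is infinite, or finite and sufficiently large, then $I$ has a finite Pommaret basis after a linear change of coordinates.*

*Hence, over such a field, $\operatorname{reg}I=q$ if and only if in some coordinates $I$ has a finite Pommaret basis of degree $q$.*

The last sentence follows from (a) and (b) because regularity does not depend on coordinates. Seiler's existence theorem also assumes that $k$ is sufficiently large. Section 4 gives an explicit bound and shows that some such assumption is necessary.

### Earlier proofs

Seiler proves an involutive version of Schreyer's theorem and iterates it to build a free resolution. He then follows one syzygy through the minimisation of that resolution. For existence he compares the Pommaret and Janet divisions. Amasaki [A1, A2] had earlier obtained related results for Weierstrass bases.

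The shortest other route I know has two steps. First, Hashemi, Schweinfurter and Seiler [HSS, §3] express the largest degree of a basis element of class $c$ through the colon module
$$\big((I,x_1,\dots,x_{c-1}):x_c\big)\big/(I,x_1,\dots,x_{c-1}).$$
Second, one applies the description of regularity by filter-regular sequences, due to Bayer–Stillman [BS] and Trung (see [T, §2]). Its core is the following formula for $M=P/I$, valid when $0:_Mx$ has finite length [E, Proposition 20.20]:
$$\operatorname{reg}M=\max\{\operatorname{reg}(0:_Mx),\ \operatorname{reg}M/xM\}.$$

This formula contains the difficulty; the recent paper [HSaS] in fact deduces it from Seiler's theorem. Its standard proof first expresses regularity through Ext or local cohomology. It then splits
$$0\to(0:_Mx)(-1)\to M(-1)\to M\to M/xM\to0$$
into two short exact sequences and compares degrees in both long exact sequences [T, §§1–2]. Aramova and Herzog [AH] use instead the long exact sequences linking the Koszul homologies of all initial segments of the variables. That method goes back to Serre's letter in [GS].

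### What is new

The contribution is the proof. We reduce $I$ modulo $x_1$, instead of reducing $P/I$. This simplifies the argument in three ways.

1. The variable $x_1$ is always a nonzerodivisor on $I$, so the reduction preserves all Betti numbers.
2. The correction term is a submodule of $I/x_1I$ whose basis is the class 1 part of $H$ itself.
3. Both inequalities in (a) can then be read from the same three-term complex.

The proof of (a) constructs no syzygies and uses no local cohomology, Ext, duality or long exact sequence. The same reduction gives (b). Sections 2 and 3 are the complete proof for infinite fields, and no result on involutive bases is assumed.

The ingredients have precedents. The first assertion of Lemma 1 is [S2, Lemma 3.1]. The formula in Lemma 2 appears in [E, Corollary 20.19] and [BCP, Proposition 1.4], where it is obtained through Ext. Both lemmas are proved directly below. In Section 3, the prefix decomposition follows Eliahou–Kervaire [EK], and the choice of a linear form is the classical one [GS, BS]. To my knowledge, the resulting proof has not appeared before.

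## 2. Proof of (a)

We use two textbook facts. Both come from computing Tor with a free resolution of either argument.

**(K)** Let $N$ be a finitely generated graded module over a polynomial ring whose space of linear forms is $V$. Then $b_{i,j}(N)=\dim\operatorname{Tor}_i(N,k)_{i+j}$ is the dimension of the homology of
$$\Lambda^{i+1}V\otimes N_{j-1}\longrightarrow\Lambda^{i}V\otimes N_{j}\longrightarrow\Lambda^{i-1}V\otimes N_{j+1}.\tag{1}$$
The maps are the Koszul differentials
$$v_1\wedge\dots\wedge v_p\otimes a\ \longmapsto\ \sum_s(-1)^{s-1}\,v_1\wedge\dots\wedge\widehat{v_s}\wedge\dots\wedge v_p\otimes v_sa .$$

**(N)** If $x$ is a nonzero linear form, then $I$ over $P$ and $I/xI$ over $P/xP$ have the same Betti numbers. Indeed, $x$ is injective on $I$, so $\operatorname{Tor}_{>0}^P(I,P/xP)=0$. Hence the minimal resolution of $I$ remains exact and minimal modulo $x$.

For $n\ge2$, put $x=x_1$ and $P'=P/xP=k[x_2,\dots,x_n]$. Write $f'$ and $I'$ for the images of $f$ and $I$ in $P'$. We need only one property of the order, which is immediate from its definition.

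**(R)** Let $f$ be a nonzero form. If $x\mid\operatorname{lm}f$, then $f'=0$. Otherwise $\operatorname{lm}f'=\operatorname{lm}f$.

Consider the exact sequence of graded $P'$-modules
$$0\longrightarrow L\longrightarrow I/xI\longrightarrow I'\longrightarrow0,\qquad L=(I\cap xP)/xI.\tag{2}$$

**Lemma 1.** *Let $n\geq 2$. Let $H$ be a Pommaret basis of $I$, finite or not, and let $H_1$ be its set of elements of class 1. Then $H'=\{h':h\in H\setminus H_1\}$ is a Pommaret basis of $I'$, and $H_1$ maps to a $k$-basis of $L$.*

*Proof.* The multiplicative multiples $th$ form a $k$-basis of $I$. Divide them into three groups.

1. Those with $x\mid t$. Since $x$ is multiplicative for every $h$, these form a basis of $xI$.
2. Those with $x\nmid t$ and $\operatorname{cls}h=1$. Here $t=1$, so these are the elements of $H_1$.
3. Those with $x\nmid t$ and $\operatorname{cls}h>1$.

By (R), setting $x=0$ kills groups 1 and 2 and preserves the distinct leading monomials of group 3. So the images of group 3 form a basis of $I'$. They are exactly the multiplicative multiples of the elements of $H'$, which proves the first claim. It also follows that groups 1 and 2 form a basis of the kernel $I\cap xP$, which proves the second. ∎

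**Lemma 2.** *Let $N$ be as in (K). Let $L\subseteq N$ be a finite-dimensional graded submodule with top degree $e$. Then*
$$\operatorname{reg}N=\max\{e,\ \operatorname{reg}N/L\}.$$

*Proof.* We may assume $L\ne0$.

Let $j>e$. Replacing $N$ by $N/L$ leaves the last two terms of (1) unchanged and replaces the first by a quotient. So neither the cycles nor the boundaries in the middle change. Thus the Betti tables of $N$ and $N/L$ agree in all rows $j>e$.

Now let $j=e$ and $i=\dim V$. The first term of (1) is zero. The second map kills $\Lambda^iV\otimes L_e\ne0$, because $L_{e+1}=0$. Thus row $e$ of the Betti table of $N$ is nonzero. ∎

**Proof of (a).** If $n=1$, then $H$ is a basis of $I$ as a free $P$-module, so $\operatorname{reg}I=\deg H$.

Let $n\ge2$. By Lemma 1, $L$ is finite-dimensional with top degree $\deg H_1$, and $H'$ is a finite Pommaret basis of $I'$. Apply (N), then Lemma 2 to the sequence (2), then induction on $n$:
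$$\operatorname{reg}_PI=\operatorname{reg}_{P'}(I/xI)=\max\{\deg H_1,\operatorname{reg}_{P'}I'\}=\max\{\deg H_1,\deg H'\}=\deg H.\qquad∎$$

## 3. Proof of (b) for infinite fields

**A Pommaret basis, possibly infinite, exists in any coordinates over any field.** Write each monomial as a word in the variables with non-increasing indices. Then $u$ is a multiplicative multiple of $v$ exactly when $v$ is a prefix of $u$.

Let $B$ be the set of monomials of $\operatorname{lm}I$ that have no proper prefix in $\operatorname{lm}I$. Each monomial of $\operatorname{lm}I$ has exactly one prefix in $B$, namely its shortest prefix in $\operatorname{lm}I$. For each $u\in B$, choose a form in $I$ with leading monomial $u$. These forms are a Pommaret basis.

**If $k$ is infinite, there are coordinates in which every Pommaret basis of $I$ is finite.** For $n=1$, a Pommaret basis is a free basis of $I$, so it is finite. Let $n\ge2$ and $\mathfrak m=(x_1,\dots,x_n)$.

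The associated primes of $P/I$ other than $\mathfrak m$ meet $P_1$ in finitely many proper subspaces. Choose a nonzero linear form $x$ outside them. The submodule $(I:x)/I$ of $P/I$ is killed by $x$, so its only possible associated prime is $\mathfrak m$. It is therefore finite-dimensional. Multiplication by $x$ maps it onto $L=(I\cap xP)/xI$, so $L$ is finite-dimensional too.

By induction, choose coordinates on $P/xP$ in which every Pommaret basis of $I'$ is finite. Lift them to linear forms $x_2,\dots,x_n$, and put $x_1=x$. By Lemma 1, every Pommaret basis $H$ of $I$ in these coordinates satisfies
$$|H|=\dim_kL+|H'|<\infty.\qquad∎$$

## 4. Proof of (b) for finite fields

Some condition on $k$ is needed. Over $\mathbb F_p$, the form $f=x_1^px_2-x_1x_2^p$ is divisible by every nonzero linear form. So in any coordinates all nonzero forms in $I=(f)\subset\mathbb F_p[x_1,x_2]$ have class 1. A finite Pommaret basis would make $\dim I_d$ bounded in $d$, which is false.

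Applying Section 3 over the algebraic closure shows at once that a finite extension of $k$ suffices. We now prove an explicit bound: **if $I\neq0$ and $r=\operatorname{reg}I$, then (b) holds whenever**
$$|k|>n+r\dim_kI_{r+1}.$$
We first derive a form of the Bayer–Stillman criterion [BS] from (2).

**Lemma 3.** *Suppose $I$ is generated in degrees $\le q$ and a Pommaret basis $H$ has no element of degree $q+1$. Then $H$ has no element of degree $>q$, and so is finite.*

*Proof.* For $n=1$, the set $H$ generates $I$ minimally and the claim is clear. For $n\ge2$, induction shows that $H'$ is finite of degree $\le q$. So $\operatorname{reg}I'\le q$ by (a). The exact sequence
$$\operatorname{Tor}_1^{P'}(I',k)\to L\otimes_{P'}k\to(I/xI)\otimes_{P'}k$$
shows that $L$ is generated in degrees $\le q+1$. By Lemma 1, $L_{q+1}=0$. Hence $L$ vanishes in all degrees $>q$, and $H_1$ has no element there. ∎

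*Proof of the bound.* For $1\le c\le n$, let $\rho_c$ be the rank of the map $I_r\to k[x_c,\dots,x_n]_r$ that sets $x_1,\dots,x_{c-1}$ to zero. By repeated use of (R), $\rho_c$ counts the monomials of $\operatorname{lm}I$ of degree $r$ and class $\ge c$.

The monomials of degree $r+1$ in $\operatorname{lm}I$ that are not in $B$ are precisely the products $x_cu$, where $u\in\operatorname{lm}I$ has degree $r$ and $c\le\operatorname{cls}u$. This expression is unique. Hence the degree $r+1$ part of $B$ has size
$$|B_{r+1}|=\dim I_{r+1}-\sum_{c=1}^n\rho_c.\tag{3}$$

After a linear substitution with matrix $A$, the number $\rho_c(A)$ is the rank of a matrix whose entries are forms over $k$ of degree $r$ in the entries of $A$. Neither $r$ nor $\dim I_{r+1}$ changes under field extension or change of coordinates. So Section 3 and (a) give an invertible $A_0$ over $\bar k$ with $B_{r+1}=\emptyset$. By (3), $\sum_c\rho_c(A_0)=\dim I_{r+1}$.

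For each $c$, choose a minor of size $\rho_c(A_0)$ that is nonzero at $A_0$. Let $\Phi(A)$ be the product of these minors and $\det A$. It is a nonzero polynomial over $k$ of degree $n+r\dim I_{r+1}<|k|$. So $\Phi(A)\ne0$ for some $A$ over $k$.

This $A$ is invertible and has $\rho_c(A)\ge\rho_c(A_0)$ for all $c$. By (3), $B_{r+1}=\emptyset$ in the new coordinates. Lemma 3 with $q=r$ finishes the proof. ∎

Over an infinite field, the same polynomial $\Phi$ shows that generic coordinates work.

## 5. Complements

The proof of the theorem is complete. This section recovers the accompanying results of [S1].

### Projective dimension and extremal Betti numbers

A *corner* of a table is a position $(i,j)$ with nonzero entry such that all other entries with column $\ge i$ and row $\ge j$ vanish. The entries at the corners of a Betti table are the extremal Betti numbers of [BCP]. Let $p_{i,j}(H)$ count the elements of $H$ of degree $j$ and class $n-i$.

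**Corollary 4** ([S1, Theorem 8.11 and Remark 9.7]). *Let $H$ be a finite Pommaret basis of $I$. The tables $b(I)$ and $p(H)$ have the same corners and the same entries there. In particular, if $I\ne0$, then $\operatorname{pd}I=n-\min_{h\in H}\operatorname{cls}h$.*

*Proof.* For $n=1$ the tables are equal. Let $n\ge2$. By induction, $b(I')$ and $p(H')$ have the same corners and corner entries. In particular both vanish in columns $\ge n-1$.

If $L=0$, then $b(I)=b(I')$ and $p(H)=p(H')$. Otherwise let $e=\deg H_1$. Each of $b(I)$ and $p(H)$ then has three properties:

- it vanishes in columns $>n-1$;
- it agrees with its primed table in rows $>e$;
- its entry at $(n-1,e)$ is $\dim L_e\neq0$.

For $p(H)$ this is Lemma 1. For $b(I)$, the first two properties follow from (N), (K) and the proof of Lemma 2. By (1), the entry at $(n-1,e)$ is the dimension of the space of elements of $(I/xI)_e$ killed by $x_2,\dots,x_n$. This space contains $L_e$, and it equals $L_e$ because $I'$ is torsion-free.

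So the corners of either table are $(n-1,e)$ and the corners of its primed table in rows $>e$, and the corner entries agree. ∎

Since $\operatorname{lm}H$ is a Pommaret basis of $\operatorname{lm}I$, the ideals $I$ and $\operatorname{lm}I$ have the same regularity, projective dimension and extremal Betti numbers whenever $H$ is finite.

### Submodules

Sections 2 and 3 and Corollary 4 also apply to a graded submodule $M$ of a finitely generated graded free module $F$. Order terms of equal degree by the exponents of $x_1,x_2,\dots,x_n$ in turn, with the smaller exponent giving the larger term. Break ties by position. Then (R) holds at every stage of the induction. The proofs are unchanged after replacing $I\cap xP$ by $M\cap xF$ and $P/I$ by $F/M$.

### The free resolution

We did not need the resolution of [S1, Theorem 6.1], but it too has a brief proof. That it can be built without a term order is known [A1, ABRS].

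Call a finite family of elements $h$ of a $P$-module $M$, with integers $c(h)\in\{1,\dots,n\}$, a *Rees basis* if the products $th$ form a $k$-basis of $M$. Here $t$ runs over the monomials in $x_1,\dots,x_{c(h)}$. A finite Pommaret basis of any submodule of $P^m$, for any term order, is a Rees basis.

**Proposition 5.** *A module with a Rees basis has a free resolution whose $i$th term has rank $\sum_h\binom{n-c(h)}{i}$.*

*Proof.* Let $Z$ be the kernel of $F=\bigoplus_hPe_h\to M$, $e_h\mapsto h$. Put $U=\bigoplus_hk[x_1,\dots,x_{c(h)}]e_h$. Then $U$ maps bijectively onto $M$, so $F=U\oplus Z$ as vector spaces. For $j>c(h)$, write $x_je_h=u_{h,j}+s_{h,j}$ accordingly. We claim that the $s_{h,j}$, with $c(s_{h,j})=j$, form a Rees basis of $Z$.

The space $F/U\cong Z$ has as a basis the monomials $tx_je_h$, with $j>c(h)$ and $t$ a monomial in $x_1,\dots,x_j$. Give this monomial the weight $(j,\deg_{x_j}(tx_j))$, and order weights lexicographically. We have
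$$ts_{h,j}=tx_je_h-tu_{h,j}.$$
Consider a monomial $tve_g$ of $tu_{h,j}$ that lies outside $U$. Then $c(g)<j$, so $v$ involves none of $x_j,\dots,x_n$. Hence $tve_g$ has smaller weight than $tx_je_h$.

Thus the family $(ts_{h,j})$ is unitriangular with respect to the monomial basis of $F/U$. The weights are well-ordered, so this family is a basis, which proves the claim.

Iterating gives a free resolution whose $i$th term has one generator for each $(h;j_1,\dots,j_i)$ with $c(h)<j_1<\dots<j_i\le n$. ∎
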